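\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ki}{\kappa_{\rm in}}
\newcommand{\kx}{\kappa_{\rm ex}}
\newcommand{\D}{\mathcal{D}}
\begin{document}
\title{A Reversible Single-Photon Source at the Loss Limit of Cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show theoretically that an atom in a lossy cavity can convert a stationary qubit into a photon more efficiently than the cooperativity bound for three-level atoms allows. If both ground states of a Raman transition scatter the pump light with the same amplitude, this light no longer reveals the emission time. The cooperativity is then divided by the branching ratio of the cavity transition and the photons become pure, while the source remains deterministic and reversible. We prove that no level scheme, driving, passive optics, measurement or feedback can give a higher efficiency, and we find the exact optimum for heralded sources of any duration.
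\end{abstract}
\maketitle

The nodes of a quantum network must exchange qubits with light, and every lost or distinguishable photon degrades the link between them \cite{Cirac97}. Kuhn, Hennrich, and Rempe demonstrated a suitable emitter, in which a laser and the vacuum of a cavity drive a Raman transition $\ket{u}\to\ket{e}\to\ket{g}$ in a single atom \cite{Kuhn02}. Its successors have connected distant atoms \cite{Ritter12} and operate close to their theoretical efficiency \cite{Morin19,Schupp21}. This efficiency is set by the atom-cavity coupling $g$, the amplitude decay rate $\gamma$ of $\ket{e}$, and the field decay rate $\kappa=\kx+\ki$, which comprises output coupling and internal loss. For any pump pulse, the probability of an emission without prior spontaneous decay is at most $(\kx/\kappa)\,g^2/(g^2+\kappa\gamma)$ \cite{Gorshkov07,Goto19}. The best output coupler turns this into \cite{Goto19}
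\begin{equation}
\eta(C)=\frac{\sqrt{1+2C}-1}{\sqrt{1+2C}+1},\qquad C=\frac{g^2}{2\ki\gamma}.
\label{old}
\end{equation}
Reexcitation after decay to $\ket{u}$, with branching ratio $r_u$, raises the photon yield to $\eta(C/(1-r_u))$ \cite{Goto19}. However, it destroys the qubit coherence and leaves the photon in a mixture of wavepackets \cite{Santori09,Meraner20}. A four-level scheme avoids the mixing by using a level $\ket{e}$ that cannot decay to $\ket{u}$ \cite{Kikura24}, but it again obeys Eq.~(\ref{old}) with the full decay rate of that level. A recent multipass protocol compensates for a poor output coupler \cite{Austin26}, but its loss, $\pi/\sqrt{2C}$ for large $C$, stays above $1-\eta(C)\approx2/\sqrt{2C}$. Further bounds cover finite pulses with fixed mirrors \cite{Hughes24} and the linear response of an emitter in a static passive structure \cite{Nadarloo26}. They leave open what an atom can achieve under arbitrary control.

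Here we surpass Eq.~(\ref{old}) and determine the limit that replaces it. Let $\gamma_g=b\gamma$ be the part of $\gamma$ that belongs to the cavity transition, and put
\begin{equation}
C_0=\frac{C}{b}=\frac{g^2}{2\ki\gamma_g},\qquad s=\sqrt{1+2C_0}.
\end{equation}
The dipole moment cancels from $C_0$, which depends only on the wavelength, the mode area and the round-trip loss \cite{Goto19}. We first describe a source with one laser and fixed mirrors that transfers a qubit coherently with an efficiency approaching $\eta(C_0)$. It builds on the known fact that Rayleigh scattering dephases two states only through the difference of their scattering amplitudes \cite{Ozeri05,Uys10}. Detunings with state-independent scattering have been used to suppress Raman transitions in a cavity \cite{Masson23}, whereas we retain the Raman amplitude. We then show that error correction gives at least $\eta(C_0/2)$ for arbitrary branching to other stable states. Finally, we prove that all light from an atom-cavity system has effectively passed an attenuator of transmission at most $\eta(C_0)$. This extends to driven atoms the theorem of Berry and Lvovsky that linear optics cannot undo loss \cite{Berry10}.

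Our figure of merit counts only coherent emission. Let $\ket{\Psi_u}$ and $\ket{\Psi_g}$ be the states of system and environment that evolve from $\ket{u,0}$ and $\ket{g,0}$, where the second label is the photon number of the cavity mode $a$. We define
\begin{equation}
Q=\int|\psi(t)|^2dt,\qquad \psi(t)=\bra{\Psi_g}a_{\rm out}(t)\ket{\Psi_u}.
\end{equation}
Equivalently, $\psi=\sqrt{2\kx}\,{\rm Tr}[aX]$, where $X(t)$ solves the master equation with $X(0)=\ket{u,0}\bra{g,0}$. A superposition of $\ket{g}$ and $\ket{u}$ is mapped to zero and one photon in the mode $\psi/\sqrt{Q}$, with its coherence multiplied by $\sqrt{Q}$. By the Cauchy-Schwarz inequality, an atom starting in $\ket{u}$ fills this mode with probability at least $Q$. If $P$ is the total emission probability, the purity of the photon, which equals the two-photon interference visibility, therefore satisfies
\begin{equation}
I\ge (Q/P)^2.
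\label{purity}
\end{equation}
For a three-level atom, $\ket{g,0}$ does not radiate. Hence only emission without spontaneous decay contributes, and $Q\le\eta(C)$.

The proposed source uses an atom whose state $\ket{e}$ decays to $\ket{u}$ and $\ket{g}$, so that $\gamma=\gamma_u+\gamma_g$. The pump drives $\ket{u}\leftrightarrow\ket{e}$ with detuning $\Delta_e$ and is in Raman resonance with the cavity. The same beam drives a closed transition $\ket{g}\leftrightarrow\ket{f}$ of equal polarization, with detuning $\Delta_f$ and decay rate $\gamma_f$. Both transitions radiate into the same modes, through the single dipole operator
\begin{equation}
S=p\ket{u}\bra{e}+q\ket{g}\bra{f},
\end{equation}
where $p=\sqrt{2\gamma_u}$ and $q=\sqrt{2\gamma_f}$. With $\hbar=1$, $\sigma=\ket{g}\bra{e}$ and $\D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation reads
\begin{align}
\dot\rho={}&-i[H,\rho]+\big(\D[S]+2\gamma_g\D[\sigma]+2\kappa\D[a]\big)\rho,\nonumber\\
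H={}&\Delta_e\ket{e}\bra{e}+\Delta_f\ket{f}\bra{f}+V+i\epsilon(t)(S-S^\dagger).
\label{master}
\end{align}
Here $V=g(a^\dagger\sigma+a\sigma^\dagger)$, and $2p\epsilon$ is the pump Rabi frequency on $\ket{u}\leftrightarrow\ket{e}$. The number $a^\dagger a+\ket{u}\bra{u}+\ket{e}\bra{e}$ never increases, so at most one cavity photon is produced.

To calculate $Q$, we label the kets $\ket{u,0}$, $\ket{e,0}$, $\ket{g,1}$, $\ket{f,1}$ by $u,e,c,d$, and the bras $\bra{g,0}$, $\bra{f,0}$ by $g,f$. With $x=X_{ug}$, $z_e=\gamma+i\Delta_e$ and $z_f=\gamma_f+i\Delta_f$, the eight nonzero elements of $X$ obey
\begin{align}
\dot x&=\epsilon pX_{eg}+\epsilon qX_{uf}+pqX_{ef},\nonumber\\
\dot X_{eg}&=-z_eX_{eg}-igX_{cg}-\epsilon px+\epsilon qX_{ef},\nonumber\\
\dot X_{cg}&=-\kappa X_{cg}-igX_{eg}+\epsilon q(X_{dg}+X_{cf})+q^2X_{df},\nonumber\\
\dot X_{uf}&=-z_f^*X_{uf}-\epsilon qx+\epsilon pX_{ef},\nonumber\\
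\dot X_{ef}&=-(z_e+z_f^*)X_{ef}-igX_{cf}-\epsilon pX_{uf}-\epsilon qX_{eg},\nonumber\\
\dot X_{cf}&=-(\kappa+z_f^*)X_{cf}-igX_{ef}-\epsilon q(X_{cg}-X_{df}),\nonumber\\
\dot X_{dg}&=-(\kappa+z_f)X_{dg}-\epsilon q(X_{cg}-X_{df}),\nonumber\\
\dot X_{df}&=-(\kappa+2\gamma_f)X_{df}-\epsilon q(X_{cf}+X_{dg}),
\label{eight}
\end{align}
and $\psi=\sqrt{2\kx}(X_{cg}+X_{df})$. We take a long, weak pulse, $\epsilon(t)=\epsilon_0h(\epsilon_0^2t)$, where $h$ is real, smooth and zero outside $[0,1]$. Its integrated strength, $N=\int\epsilon^2dt$, does not depend on $\epsilon_0$. All orders below refer to $\epsilon_0\to0$ with the other parameters fixed, and hold uniformly in time.

Every element of $X$ is bounded by one, because the evolution contracts the trace norm. Without the pump, the last seven equations form an exponentially damped system, so their solutions are $O(\epsilon_0)$. The last four equations then show that $X_{ef}$, $X_{cf}$, $X_{dg}$ and $X_{df}$ are $O(\epsilon_0^2)$, and the last one improves this to $X_{df}=O(\epsilon_0^3)$. It follows that $\dot x=O(\epsilon_0^2)$ and $d(\epsilon x)/dt=O(\epsilon_0^3)$. Integration by parts shows that a damped linear system follows its instantaneous stationary solution, up to the order of the time derivative of its source. Thus $(X_{eg},X_{cg},X_{uf})=(E,G,Y^*)\,x+O(\epsilon_0^3)$, where
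\begin{equation}
E=-\frac{\epsilon p}{z_e+\Gamma},\quad G=-\frac{igE}{\kappa},\quad Y=-\frac{\epsilon q}{z_f},
\end{equation}
and $\Gamma=g^2/\kappa$. The same argument, applied to the fifth and sixth equations, gives $(X_{ef},X_{cf})=(E,G)\,Y^*x+O(\epsilon_0^4)$, as substitution confirms. The first equation becomes
\begin{gather}
\dot x=-\epsilon^2(1-t_ut_g^*)\,x+O(\epsilon_0^4),\label{slow}\\
t_u=1-\frac{2\gamma_u}{z_e+\Gamma},\qquad t_g=1-\frac{2\gamma_f}{z_f}.\nonumber
\end{gather}
The numbers $t_u$ and $t_g$ are the elastic scattering-matrix elements of a pump photon for the two ground states. With $W=\gamma_g+\Gamma$, they satisfy $|t_g|=1$ and
\begin{equation}
A\equiv1-|t_u|^2=\frac{4\gamma_uW}{|z_e+\Gamma|^2}.
\end{equation}
Hence $2\,{\rm Re}(1-t_ut_g^*)=(1+\xi)A$, where
\begin{equation}
\xi=\frac{|t_u-t_g|^2}{A}=\frac{\gamma_f^2W^2+(\gamma_f\Delta_e-\gamma_u\Delta_f)^2}{\gamma_uW(\gamma_f^2+\Delta_f^2)}.
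\label{xi}
\end{equation}
Since $2\kx|G|^2=(\kx/\kappa)(\Gamma/W)A\epsilon^2$, integration over the pulse duration $\epsilon_0^{-2}$ yields
\begin{equation}
Q=\frac{\kx}{\kappa}\,\frac{\Gamma}{W}\,\frac{1-e^{-(1+\xi)AN}}{1+\xi}+O(\epsilon_0^2).
\label{Q}
\end{equation}

If $\ket{f}$ is removed by letting $\Delta_f\to\infty$, then $\xi=\gamma_u/W$, and Eq.~(\ref{Q}) reproduces the three-level bound for $AN\gg1$. We choose instead
\begin{equation}
\Delta_e/\gamma_u=\Delta_f/\gamma_f,
\label{match}
\end{equation}
for which $\xi=\gamma_uW/(\gamma_u^2+\Delta_e^2)$. We also set $\kx=s\ki$, so that $\Gamma=(s-1)\gamma_g$ and $W=s\gamma_g$. For a weak pulse with $AN\gg1$, the efficiency tends to
\begin{equation}
Q=\frac{\eta(C_0)}{1+\xi},\qquad \xi=\frac{s\gamma_u\gamma_g}{\gamma_u^2+\Delta_e^2}.
\label{main}
\end{equation}
A large detuning makes $\xi$ arbitrarily small. Equation~(\ref{old}) is then exceeded for every $C$ and every $b<1$, and for large $C$ the loss is multiplied by $\sqrt{b}$. We prove below that $P\le\eta(C_0)$, so Eq.~(\ref{purity}) gives $I\ge(1+\xi)^{-2}$. The photons thus become pure even in a poor cavity. The atom still scatters pump light, but it does so equally before and after the emission.

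The same system acts as a receiver. Let the atom start in $\ket{g}$, and let a photon arrive in a normalized mode $\phi(t)$ that varies on the time scale of the pump. The coherence between the one-photon and vacuum inputs obeys Eq.~(\ref{eight}) with $X(0)=0$ and the added source $-\sqrt{2\kx}\,\phi\,a^\dagger\rho_g$, where $\rho_g$ is the state for vacuum input \cite{Baragiola12}. Since $\phi=O(\epsilon_0)$, all orders are unchanged, and again $X_{ef}=Y^*X_{eg}+O(\epsilon_0^4)$. Equation~(\ref{slow}) gains the term $\sqrt{2\kx}\,t_g^*G\phi$. Maximizing the final $|x|^2$ over $\phi$ with the Cauchy-Schwarz inequality gives Eq.~(\ref{Q}) once more. To emit a sequence of photons, one uses the fact that a completed emission leaves the atom in $\ket{g}$, whether or not the photon was lost. A ground-state $\pi$ pulse therefore recycles the source.

The required levels occur in any closed $F\to F+1$ line. The states $\ket{u}$ and $\ket{g}$ are the ground sublevels $m=F-1$ and $F$, while $\ket{e}$ and $\ket{f}$ are the excited sublevels $m=F$ and $F+1$. The pump is $\sigma^+$ polarized and the cavity mode is $\pi$ polarized. We assume that the atom is at rest and that the other cavity polarization is off resonance. Then $\gamma_f=\gamma$ and $b=1/(F+1)$. A magnetic field produces a differential Zeeman shift $Z=\Delta_f-\Delta_e$, and Eq.~(\ref{match}) reduces to $\Delta_e=FZ$. For the $556\,$nm line of $^{173}$Yb, with $F=5/2$ and $\gamma\approx2\pi\times91\,$kHz, a field of about $6\,$G gives $\Delta_e=100\gamma$, far below the hyperfine splitting. At $C=12$, a three-level atom is limited to $Q=2/3$, whereas Eq.~(\ref{main}) gives $Q=0.804$ and $I>0.999$.

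For atoms without a suitable state $\ket{f}$, most of the gain can be recovered by error correction, which we adapt from its use in metrology \cite{Kessler14,Zhou18}. Let $\ket{e}$ decay to $\ket{g}$ and to any number of other stable states $\ket{j}$, and let the cavity be resonant. We add an optically inert ancilla with states $0,1,2$, written after a semicolon, and encode the stationary qubit in
\begin{align}
\ket{{\uparrow}}&=\cos\theta\,\ket{g;2}+\sin\theta\,\ket{e;1},\nonumber\\
\ket{{\downarrow}}&=\cos\chi\,\ket{g;1}+\sin\chi\,\ket{e;0}.
\end{align}
These states replace $\ket{u}$ and $\ket{g}$ in the definition of $Q$. At intervals $\delta t$ we apply a recovery channel $\mathcal{R}$. Its Kraus operators are the projector $\Pi$ on the code, the operators $\ket{{\uparrow}}\bra{j;1}+\ket{{\downarrow}}\bra{j;0}$, and $\ket{{\downarrow}}\bra{k}$ for an orthonormal basis $\ket{k}$ of the remaining states. If $\mathcal{L}$ is the undriven Liouvillian, each cycle agrees with the evolution under $\mathcal{RL}$ up to $O(\delta t^2)$. These errors at most add, so $\mathcal{RL}$ is the generator for $\delta t\to0$.

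Under this generator the cavity couples through $g\Pi\sigma\Pi=g'\ket{{\downarrow}}\bra{{\uparrow}}$, with $g'=g\sin\theta\cos\chi$. Spontaneous emission leaves $\ket{{\downarrow}}\bra{{\downarrow}}$ unchanged. The coherence $\ket{{\uparrow}}\bra{{\downarrow}}$ is restored after every decay to a state $\ket{j}$, and so it is damped at the rate
\begin{equation}
\gamma'=\gamma\left[\sin^2\theta+\sin^2\chi-2(1-b)\sin\theta\sin\chi\right].
\end{equation}
The choice $\sin\chi=(1-b)\sin\theta$ gives $\gamma'=b(2-b)\gamma\sin^2\theta$. We now have $X=(x\ket{{\uparrow},0}+y\ket{{\downarrow},1})\bra{{\downarrow},0}$, with $\dot x=-\gamma'x-ig'y$ and $\dot y=-\kappa y-ig'x$. Therefore
\begin{equation}
Q=2\kx\int_0^\infty|y|^2dt=\frac{\kx\,g'^2}{(\kappa+\gamma')(g'^2+\kappa\gamma')}.
\end{equation}
For $\theta\to0$ this is the three-level expression with $\gamma$ replaced by $b(2-b)\gamma$. The best output coupler gives
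\begin{equation}
Q\to\eta\!\left(\frac{C_0}{2-b}\right),
\label{qec}
\end{equation}
which exceeds both $\eta(C)$ and $\eta(C_0/2)$ whenever $0<b<1$. For a weak line with $b=0.04$ and $C=12$, the efficiency rises from $0.667$ to $0.892$. This variant is a statement of principle, as it assumes ideal operations that are fast compared with $g$, $\kappa$ and $\gamma$.

We now show that $\eta(C_0)$ cannot be surpassed. Consider an atom with any level structure and any ancillas, together with the cavity mode and any number of external modes $a_k$. The light is initially in the vacuum, and the joint state obeys
\begin{align}
\dot\rho={}&\mathcal{L}_A(t)\rho-i[H_L(t)+V,\rho]\nonumber\\
&+2\gamma_g\D[\sigma]\rho+2\ki\D[a]\rho.
\label{general}
\end{align}
In this equation and in $V$, $\sigma$ may be any bounded atomic operator. Physically, it is the dipole component that couples to the cavity, which necessarily radiates into free space as well. The arbitrary Lindblad generator $\mathcal{L}_A$ acts on atom and ancillas, and contains all lasers and all other decays. The Hamiltonian $H_L$ is any quadratic form in the optical modes that conserves photon number. It describes switchable output couplers, delay lines and repeated passes, with a continuous output obtained as the limit of many time bins. At any time one may also operate on or measure atom and ancillas, add modes in coherent states, and destructively measure or discard external modes. Later steps may depend on the outcomes, and runs may be postselected. We exclude other sources of nonclassical light, including parametric gain, and access to the light lost through the last two terms of Eq.~(\ref{general}).

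Let $\Lambda_\tau$ denote attenuation of every optical mode with transmission $\tau$, and define
\begin{equation}
\eta_T=\frac{C_0}{1+C_0+s\coth(s\ki T)}.
\label{etaT}
\end{equation}
This function increases from $0$ to $\eta(C_0)$. Our claim is the following. \emph{After any such protocol of duration $T$, and for every $\tau$ with $\eta_T<\tau\le1$, each conditional state has the form $\Lambda_\tau\tilde\rho$, where $\tilde\rho$ is a density operator.}

For the proof, we write $\Lambda_\tau=\exp(-\D_{\rm all}\ln\tau)$, with $\D_{\rm all}=\D[a]+\sum_k\D[a_k]$. This map commutes with all atomic operations, with $\D[a]$ and with passive optics. It rescales coherent amplitudes and displacements by $\sqrt\tau$, so that
\begin{equation}
a\,\Lambda_\tau\tilde\rho=\sqrt\tau\,\Lambda_\tau(a\tilde\rho),\quad
\sqrt\tau\,[a^\dagger,\Lambda_\tau\tilde\rho]=\Lambda_\tau[a^\dagger,\tilde\rho].
\end{equation}
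Put $\alpha=(1+\tau)/(2\sqrt\tau)$ and $\beta=(1-\tau)/\sqrt\tau$, so that $\tau^{\mp1/2}=\alpha\pm\beta/2$. The second identity and the adjoint of the first give $a^\dagger\Lambda_\tau\tilde\rho=\Lambda_\tau(\tau^{-1/2}a^\dagger\tilde\rho-\beta\tilde\rho a^\dagger)$. Hence
\begin{align}
-i[V,\Lambda_\tau\tilde\rho]=\Lambda_\tau\Big(&-i\alpha[V,\tilde\rho]+ig\beta(\sigma\tilde\rho a^\dagger-a\tilde\rho\sigma^\dagger)\nonumber\\
&-\tfrac{i}{2}g\beta\{a^\dagger\sigma-a\sigma^\dagger,\tilde\rho\}\Big).
\label{cross}
\end{align}
The terms proportional to $\beta$ are exactly the cross terms of $\D[J]$ for
\begin{equation}
J=\sqrt{2\gamma_g}\,\sigma-i\mu a,\qquad \mu=\frac{g\beta}{\sqrt{2\gamma_g}}.
\end{equation}
That is, they equal $(\D[J]-2\gamma_g\D[\sigma]-\mu^2\D[a])\tilde\rho$. Now let $\tau$ depend on time, and note that $d\Lambda_\tau/dt=-(\dot\tau/\tau)\Lambda_\tau\D_{\rm all}$. Then $\rho=\Lambda_\tau\tilde\rho$ solves Eq.~(\ref{general}) whenever
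\begin{align}
\dot{\tilde\rho}={}&\mathcal{L}_A\tilde\rho-i[H_L+\alpha V,\tilde\rho]+\D[J]\tilde\rho+\frac{\dot\tau}{\tau}\sum_k\D[a_k]\tilde\rho\nonumber\\
&+\Big(2\ki+\frac{\dot\tau}{\tau}-\mu^2\Big)\D[a]\tilde\rho.
\label{tilde}
\end{align}
Because $\mu^2=\ki C_0(1-\tau)^2/\tau$, the last coefficient vanishes if
\begin{equation}
\dot\tau=\ki\left[C_0(1-\tau)^2-2\tau\right].
\label{riccati}
\end{equation}
Differentiation of Eq.~(\ref{etaT}) shows that $\tau(t)=\eta_{t+\delta}$ is a positive, increasing solution for every $\delta>0$. With this choice, Eq.~(\ref{tilde}) has Lindblad form and keeps $\tilde\rho$ a density operator. Initially we may take $\tilde\rho=\rho$, as attenuation leaves the vacuum unchanged.

The discrete steps preserve the form $\Lambda_\tau\tilde\rho$ as well. Atomic operations commute with $\Lambda_\tau$, outcome by outcome. An added coherent state $\ket{\zeta}$ is the attenuated state $\ket{\zeta/\sqrt\tau}$. A destructive measurement with effect $M\ge0$ acts on $\tilde\rho$ as one with effect $\Lambda_\tau^\dagger M\ge0$, and the other modes remain attenuated \cite{Berry10}. The argument applies to each measurement record separately, and $\tau(t)$ does not depend on the record. It therefore covers feedback and postselection. Since $\delta$ is arbitrary and $\Lambda_{\tau\tau'}=\Lambda_\tau\Lambda_{\tau'}$, the claim follows. If two cavity polarizations couple to orthogonal dipole components, Eq.~(\ref{cross}) is applied to each, and the claim holds with the larger $C_0$ for a common $\ki$.

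It follows that the probability of finding exactly $n$ photons in any chosen set of modes is
\begin{equation}
P_n=\sum_{m\ge n}w_m\binom{m}{n}\tau^n(1-\tau)^{m-n},
\end{equation}
where $w_m$ is a probability distribution. The ratio of successive coefficients of $w_m$ is at most $(n+1)(1-\tau)$. Letting $\tau\to\eta_T$, we obtain
\begin{equation}
P_n\le\eta_T^{\,n}\qquad\text{if}\quad\eta_T\ge\frac{n}{n+1}.
\label{bound}
\end{equation}
This also bounds the fidelity of any entangled $n$-photon state. If the source never emits more than one photon, then $w_m=0$ for $m\ge2$, and $P_1\le\eta_T<\eta(C_0)$ holds for all parameters. Thus Eq.~(\ref{main}) approaches the optimum. Moreover, attenuation by one half turns the Wigner function into a rescaled Husimi function, which is nonnegative. No protocol can therefore produce a negative Wigner function if $C_0\le4$. The threshold is sharp, because for $C_0>4$ our source fills a single mode with probability $P_1>1/2$, and its Wigner function at the origin is proportional to $1-2P_1$.

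The bound $P_1\le\eta_T$ is also sharp at every finite $T$, for a three-level atom with any branching ratio. To see this, keep the output coupler closed and drive the atom weakly from $\ket{u}$, so that the amplitude of $\ket{g,1}$ is $y(t)=\lambda\sinh(s\ki t)$ with $\lambda\to0$. This requires the amplitude $i(\dot y+\ki y)/g$ in $\ket{e,0}$, which a short pulse followed by a smooth one provides, since $\ket{u,0}$ is undepleted to leading order. At time $T$, a second short pulse returns this amplitude to $\ket{u,0}$, and the cavity is emptied rapidly. The run is accepted if the atom is found in $\ket{g}$. Reexcitation is of order $\lambda^4$, so to order $\lambda^2$ the acceptance probability is
\begin{align}
&y(T)^2+\int_0^T\Big[2\ki y^2+\frac{(\dot y+\ki y)^2}{\ki C_0}\Big]dt\nonumber\\
&\quad=y(T)^2+\frac{\ki y(T)^2+y(T)\dot y(T)}{\ki C_0}=\frac{y(T)^2}{\eta_T}.
\end{align}
Here we integrated by parts and used $\ddot y=s^2\ki^2y$. An accepted run therefore delivers one photon in a single mode with a probability that tends to $\eta_T$, although the acceptance probability vanishes in this limit.

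In conclusion, the highest efficiency of a single-atom photon source with passive optics is $\eta(C_0)$, which is fixed by the cavity and the wavelength alone. For a closed cavity transition it coincides with the known value \cite{Goto19,Kikura24}, which is thereby shown to be optimal under general control. For an open transition it is strictly higher than the known limit for coherent emission, and matched elastic scattering approaches it deterministically, reversibly and with pure photons. Our deterministic results require long pulses. It remains open how fast they can be made, and whether the factor $2-b$ in Eq.~(\ref{qec}) can be removed for atoms that lack a matching transition. Even with this factor, a weak line can in principle serve a quantum network with a loss at most $\sqrt2$ times that of a closed line with the same $C_0$.

\end{document}
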